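\documentclass{aa}
\usepackage{natbib,amsmath,amssymb}
\bibpunct{(}{)}{;}{a}{}{,}
\newcommand{\rd}{\hat r_d}

\begin{document}

\title{Parameter-independent constraints on the uncoupled Galileon model from cosmological distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\titlerunning{Parameter-independent constraints on the uncoupled Galileon model}

\abstract{}
{The uncoupled Galileon model was once found to fit cosmological distances as well as $\Lambda$CDM. Its later rejection rests on the tracker solution, on numerical sampling of its parameters, or on the behaviour of its perturbations. We look for a test that covers all parameters and initial conditions at once and uses only the expansion history.}
{We derive an exact sum rule that expresses the Galileon velocity as an integral over the past expansion. We then prove that the low-redshift expansion sets an upper bound on the distance to last scattering. The bound contains no Galileon parameter and requires no stability condition.}
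{For a flat Universe with standard physics before recombination, DESI DR2, Pantheon+, and Planck distances violate the bound by $6.5\sigma$, with errors propagated to first order. The result applies to the cubic, quartic, and quintic models, on or off the tracker, including versions that pass the GW170817 speed test. Massive neutrinos strengthen it. We also prove that no cubic model, and no quartic model with a de Sitter solution, can cross the phantom divide in the direction preferred by DESI.}{}
\maketitle

\section{Introduction}

Cosmic acceleration may signal a new gravitational degree of freedom rather than a cosmological constant. The Galileon \citep{nicolis,deffayet09} is one of the most economical candidates. Without a tadpole or a direct coupling to matter, it has four constant coefficients and second-order equations of motion. It admits a tracker solution that ends in de Sitter expansion \citep{defelice}.

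\citet[][hereafter N13]{neveu13} absorbed the initial condition of the field into these coefficients and compared the general solution with data. Distances alone gave $\chi^2=423.1$, against $427.8$ for $\Lambda$CDM, and the model remained competitive when growth data were added. \citet{nesseris} had also found that solutions away from the tracker fit distances well, and \citet{neveu17} noted that distances hardly constrain the coefficients.

The model is now regarded as excluded, on three grounds. First, tracker solutions conflict with measurements of the gravitational potentials \citep{renk,peirone}. Second, the quartic and quintic terms change the speed of gravitational waves, unless they are tuned or completed beyond Horndeski theory \citep{ezquiaga}. Third, Markov chains for the general solution find no good joint fit to the cosmic microwave background (CMB) spectra and to distances \citep{leloup}. None of these arguments determines which expansion histories the model can produce, or whether some part of its unbounded parameter space fits the measured distances.

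In this work we eliminate the parameters instead of scanning them. We obtain an inequality between distances, and we evaluate it with baryon acoustic oscillations (BAO) from DESI DR2 \citep{desi}, type Ia supernovae (SNe~Ia) from Pantheon+ \citep{brout,wang}, and Planck constraints that are independent of the late Universe \citep{lemos}. No code was run: all numbers follow by hand from the tables below.

Section~\ref{sec:theory} derives the sum rule and the bound. Section~\ref{sec:data} turns the bound into a test and lists the measurements. The results are given in Sect.~\ref{sec:results} and compared with earlier work in Sect.~\ref{sec:disc}. Section~\ref{sec:concl} summarises them.

\section{Expansion histories with Galileons}\label{sec:theory}

\subsection{Background equations}

We take the flat background equations of \citet{appleby} in the normalisation of N13. The coefficients are $\bar c_2,\dots,\bar c_5$, not all zero. The variable $\bar x$ is the derivative of the field $\pi$ with respect to $\ln a$, divided by its present value, and $H$ is in units of $H_0$. We set $\zeta=1+z$ and $y=H^2\bar x$, and we introduce the polynomials
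\begin{equation}
F(y)=\frac{\bar c_2}{6}y^2-\frac{2\bar c_3}{3}y^3+\frac{3\bar c_4}{2}y^4-\bar c_5y^5,\qquad P=F_y ,
\end{equation}
where a subscript $y$ denotes a derivative. The (00) Einstein equation is $H^2=\rho+\rho_\pi$, with
\begin{equation}\label{eq:Q}
Q\equiv H^2\rho_\pi=2yP-3F .
\end{equation}
Here $\rho(\zeta)$ is the total density of matter, photons, and neutrinos of any mass. Its slope $n=d\ln\rho/d\ln\zeta$ lies between 3 and 4. We write $\Omega_\pi=\rho_\pi/H^2$.

\subsection{Initial conditions}

The two evolution equations of N13 combine into the field equation $\beta(\bar x'+\bar x)+\alpha H'+\gamma=0$, where a prime is $d/d\ln a$. Their coefficients satisfy
\begin{equation}
2\beta=H^2P_y,\quad 2H\alpha=2yP_y-P,\quad 2(\beta\bar x+\gamma)=3P .
\end{equation}
The field equation is therefore $(a^3P/H)'=0$, or
\begin{equation}\label{eq:charge}
P(y)=jp,\qquad p\equiv H\zeta^3 ,
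\end{equation}
with $j$ a constant. This is the known conservation of the shift charge \citep{deffayet10,renk}. The initial condition enters only through $j$ and the choice of a root of Eq.~(\ref{eq:charge}). The tracker has $j=0$.

Both $p$ and $Q=H^2(H^2-\rho)$ are fixed by the expansion history and the matter content. We therefore study each solution as a curve in the $(p,Q)$ plane.

\subsection{Theoretical assumptions}\label{sec:hyp}

We consider all solutions with the following properties.
\begin{enumerate}
\item The solution extends over all $z\ge0$, with $H>0$ and $dp/dz>0$. The last inequality only requires the total equation of state to exceed $-3$.
\item The Galileon density is not negative, as in N13.
\item The Galileon does not dominate at high redshift: $\Omega_\pi\le1/2$ for $z\ge z_b$.
\end{enumerate}
The third property is needed only for the distance bound. We will take $z_b=0.934$, where the data of Sect.~\ref{sec:data} give a dark energy fraction of $0.23\pm0.02$. We impose no condition on the signs or sizes of the $\bar c_i$, and none on ghosts or sound speeds.

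\subsection{Sum rule}\label{sec:sum}

Assumptions 1 and 2 make $p$ a time variable that increases to infinity with $z$. We set $Y=jy$. Equation~(\ref{eq:Q}) gives $dQ=2y\,dP-P\,dy$, so that
\begin{equation}\label{eq:key}
dQ=2Y\,dp-p\,dY .
\end{equation}
The $\bar c_i$ have disappeared from this relation. Moreover,
\begin{equation}\label{eq:mono}
Y\ge0,\qquad \frac{dY}{dp}\ge0,\qquad \lim_{p\to\infty}\frac{Y}{p^2}=0 .
\end{equation}

These three properties are trivial for $j=0$. For $j\ne0$, Eq.~(\ref{eq:charge}) shows that $y(p)$ is one-to-one, hence monotonic, and that it is unbounded. It never vanishes, because $P(0)=0$. Thus $y$ keeps its sign and $|y|$ increases to infinity. If $F$ has degree $N\ge2$, its leading term gives
\begin{equation}\label{eq:asym}
Q\sim\frac{2N-3}{N}\,Yp,\qquad |y|\propto p^{1/(N-1)}\qquad(p\to\infty).
\end{equation}
Since $Q\ge0$, the constant sign of $Y$ is positive. Hence $Y=|j||y|$, and Eq.~(\ref{eq:mono}) follows.

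Equation~(\ref{eq:key}) can be written $d(Y/p^2)=-dQ/p^3$. We integrate it to infinity and use Eq.~(\ref{eq:mono}) to obtain our first result:
\begin{equation}\label{eq:sum}
\frac{dQ}{dp}\;\le\;2Y(p)=\int_p^\infty\frac{2p^2}{s^3}\,\frac{dQ}{ds}\,ds .
\end{equation}
The kernel has unit integral. The slope of the curve $Q(p)$ at any epoch thus cannot exceed a fixed average of its slopes at earlier epochs. Off the tracker, the equality also recovers the field velocity from $H(z)$, up to normalisation.

\subsection{Distance bound}\label{sec:bound}

The inequality in Eq.~(\ref{eq:sum}) is saturated by the straight lines $Q=q+\kappa p$. For $q,\kappa\ge0$, such a line defines a \emph{comparison history} $H_L(z)$, the unique positive root of
\begin{equation}\label{eq:line}
\frac{\rho}{H_L^2}+\frac{\kappa\zeta^3}{H_L^3}+\frac{q}{H_L^4}=1 .
\end{equation}
It increases with $z$, and it is a tracker when $\kappa=0$. Our main result is the following.

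\medskip\noindent
\emph{Take a Galileon solution that satisfies assumptions 1--3, and any comparison history with the same $\rho$. Suppose that $H(z_1)\le H_L(z_1)$ and $H(z_2)\ge H_L(z_2)$ for some $0\le z_1<z_2\le z_b$. Then}
\begin{equation}\label{eq:bound}
\int_{z_b}^\infty\frac{dz}{H}\;\le\;\int_{z_b}^\infty\frac{dz}{H_L}.
\end{equation}

To prove it, we define $R=Q-q-\kappa p$ and $V=Y-\kappa/2$ along the solution. Subscripts $1$, $2$, and $b$ refer to the three redshifts. Since
\begin{equation}
\frac{R}{H^4}=1-\frac{\rho}{H^2}-\frac{\kappa\zeta^3}{H^3}-\frac{q}{H^4},
\end{equation}
$R$ has the sign of $H-H_L$, and so $R_1\le0\le R_2$. Equation~(\ref{eq:key}) becomes $dR=2V\,dp-p\,dV$, with $V$ non-decreasing. Therefore
\begin{equation}
0\le R_2-R_1\le2V_2(p_2-p_1),
\end{equation}
and $V\ge0$ for all $p\ge p_2$. Next, $d(R+pV)=3V\,dp$ shows that $R_b+p_bV_b\ge R_2+p_2V_2\ge0$. Integrating $dR$ from $p_b$ now gives
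\begin{equation}\label{eq:rep}
R(p)=R_b+p_bV_b+\int_{[p_b,p]}(2p-3s)\,d\nu(s),
\end{equation}
where $d\nu=V_b\,\delta_{p_b}+dY$ is a non-negative measure.

Beyond $z_b$, the solution thus differs from the line by a non-negative constant and a non-negative superposition of the functions $2p-3s$. Each of these lowers the density for $s<p<3s/2$ and raises it for all larger $p$. Appendix~\ref{app:proof} shows, without linearising, that the second effect always dominates in the integral of $1/H$. This completes the proof.

The comparison histories are themselves limits of Galileon backgrounds. Take $F=-qy^2/3+\lambda y^2(y-1)^2$ and $j=\kappa/2$. As $\lambda\to\infty$, Eq.~(\ref{eq:charge}) has a root $y=1+O(1/\lambda)$ on any bounded redshift range, and there $Q=q+\kappa p+O(1/\lambda)$.

\subsection{Phantom crossing}\label{sec:cross}

In this subsection $\rho=\rho_m+\rho_r$ consists of dust and radiation. A constant dark energy density $\Lambda>0$ traces a curve of slope
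\begin{equation}
\frac{dQ}{dp}=\Lambda\,\frac{n\rho}{\zeta^3H}\left(3+\frac{n\rho}{2H^2}\right)^{-1}.
\end{equation}
The bracket increases with $z$. The factor $n\rho/\zeta^3H$ decreases if $8\rho_rH^2<(3\rho_m+4\rho_r)^2$. This is true when $8\rho_r\Lambda\le9\rho_m^2$, which holds at $z\ge0$ for any $\Lambda$ up to a thousand times the present matter density. We consider only such densities. The curve is then strictly concave, so $\Lambda$CDM violates Eq.~(\ref{eq:sum}) at every redshift.

For a Galileon, $Q$ is constant if $j=0$. Otherwise $dQ/dp=j(2y-P/P_y)$, and
\begin{equation}
\frac{d^2Q}{dp^2}=\left(1+\frac{PP_{yy}}{P_y^2}\right)\frac{dY}{dp}.
\end{equation}
Suppose that all the roots $r_i$ of $P$ are real. The solution covers a half-line on which $P\neq0$, so all $y-r_i$ have the same sign. Then $P_{yy}/P=\sum_{i\ne k}(y-r_i)^{-1}(y-r_k)^{-1}\ge0$, and $Q(p)$ is convex.

At fixed $p$, $\rho_\pi$ increases with $Q$ (Appendix~\ref{app:proof}). At a positive local maximum of $\rho_\pi(z)$, the convex curve would thus touch a strictly concave curve of constant density from below, which is impossible. The equation of state therefore cannot evolve from $w_\pi<-1$ to $w_\pi>-1$, whatever the initial condition. The roots are real for all cubic models, and for all quartic models with a de Sitter solution, since these have a non-zero real root. The distance bound does not need this restriction.

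\section{Analysis method and observables}\label{sec:data}

\subsection{Test statistic}\label{sec:stat}

Let $M(z)$ be the comoving distance and $u(z)=dM/dz$ the Hubble distance, both in units of the sound horizon $r_d$ at the drag epoch. We form four observables:
\begin{align}
A&=M(0.05)/0.05,\\
S&=\textstyle\sum_k v_k\ln\left[M(z_k)/z_k\right],\\
B&=3\left[M(0.706)-M(0.51)\right]\nonumber\\
&\quad+u(0.51)+3u(0.706)+2u(0.934),\\
C&=M(z_*)-M(0.934),
\end{align}
where $z_*=1090$ is the redshift of last scattering. The $z_k$ and $v_k$ are listed in Table~\ref{tab:sn}. The $v_k$ sum to zero, so $S$ needs no SN calibration. We also define
\begin{equation}\label{eq:T}
U=154\,S+B,\qquad T=U-6.66\,C .
\end{equation}

Consider a Galileon solution and a comparison history with $A=A_L$ and $U\le U_L$. The first condition gives $H(z_1)=H_L(z_1)$ for some $z_1<0.05$. If $H$ were below $H_L$ throughout $[0.05,0.934]$, both $S$ and $B$ would exceed their comparison values, contrary to the second condition. Hence $H(z_2)\ge H_L(z_2)$ somewhere in this interval, and Eq.~(\ref{eq:bound}) applies.

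As N13 did when using CMB priors, we assume that the Galileon is negligible before recombination. The parts of Eq.~(\ref{eq:bound}) above $z_*$ then cancel, and
\begin{equation}\label{eq:test}
A=A_L,\quad U\le U_L\quad\Longrightarrow\quad C\le C_L .
\end{equation}
In particular, $T\ge T_L$ for the comparison history with the same $A$ and $U$.

The coefficients in Eq.~(\ref{eq:T}) make $T_L(q,\kappa)$ stationary at a reference history (Appendix~\ref{app:num}). We placed this reference near the point where the boundary defined by Eq.~(\ref{eq:test}) comes closest to the data. To first order around it, the bound is the single linear inequality $T\ge T_{\rm ref}$.

\subsection{Data}

\subsubsection{Type Ia supernovae}

\citet{wang} compressed the flux-averaged Pantheon+ sample into Gaussian measurements of
\begin{equation}
\ln r_p=\ln\left[M(z)/z\right]+\mathcal W\ln(1+z)+\text{const}
\end{equation}
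at spline knots. Here $\mathcal W=0.223+0.186\,t+0.245\,t^2$ and $t=z/(1+z)$. The entries in Table~\ref{tab:sn} give $S=-0.1500\pm0.0102$.

\begin{table*}
\caption{Pantheon+ distances from \citet{wang}, and weights of the statistic $S$.}
\label{tab:sn}
\centering
\begin{tabular}{crrcccccc}\hline\hline
$z_k$ & $7v_k$ & $10^2\ln r_p$ & \multicolumn{6}{c}{$10^4\times$ covariance}\\ \hline
0.05 & $-7$ & $1.109$  & 2.203\\
0.4  & 2 & $1.360$  & 2.003 & 2.826\\
0.5  & 2 & $-0.678$ & 2.132 & 2.445 & 3.600\\
0.6  & 1 & $-1.712$ & 2.107 & 2.603 & 2.814 & 4.528\\
0.7  & 1 & $-0.782$ & 2.062 & 2.477 & 3.103 & 3.373 & 5.797\\
0.8  & 1 & $-4.528$ & 2.042 & 2.532 & 2.609 & 3.273 & 2.154 & 8.430\\ \hline
\end{tabular}
\end{table*}

\subsubsection{Cosmic microwave background}

We use the Planck PR4 constraints of \citet{lemos}: $\omega_b=0.02223\pm0.00015$, $\omega_c=0.1192\pm0.0013$, and $100\,\theta_*=1.04103\pm0.00026$. They are marginalised over lensing and the late integrated Sachs--Wolfe (ISW) effect, so they do not depend on the late growth of structure.

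At $\omega_b=0.02237$ and $\omega_c=0.1200$, the sound horizons are $r_d=147.09$~Mpc and $r_*=144.43$~Mpc \citep{planck}. The scaling $r_d\propto\omega_b^{-0.13}(\omega_b+\omega_c)^{-0.23}$ \citep{brieden} gives $r_d=147.43$~Mpc for the values above. We need only two combinations,
\begin{align}
\rd&\equiv\sqrt{\Omega_m^0}\,H_0r_d/c=0.018494\,(1\pm0.0031),\\
M(z_*)&=r_*/(r_d\theta_*)=94.32\pm0.06,
\end{align}
which we treat as independent. In the first we added the errors from $\omega_b$ and $\omega_c$ linearly, to cover any correlation between them. In the second we enlarged the error of $0.024$ due to $\theta_*$, to allow for the weak parameter dependence of $r_*/r_d$. Neutrinos are massless in our baseline.

\subsubsection{Baryon acoustic oscillations}

We use the three independent DESI DR2 bins of Table~\ref{tab:bao}. They give $B=126.80\pm1.27$ and, with the CMB, $C=72.74\pm0.16$. The distance $M(0.5)\simeq M(0.51)-0.01\,u(0.51)$ and the SN ratio between $z=0.05$ and $0.5$ give $A=30.5\pm0.5$. This last value does not enter $T$.

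\begin{table}
\caption{BAO measurements from \citet{desi}.}
\label{tab:bao}
\centering
\begin{tabular}{cccc}\hline\hline
$z$ & $M$ & $u$ & Correlation\\ \hline
0.510 & $13.588\pm0.167$ & $21.863\pm0.425$ & $-0.459$\\
0.706 & $17.351\pm0.177$ & $19.455\pm0.330$ & $-0.404$\\
0.934 & $21.576\pm0.152$ & $17.641\pm0.193$ & $-0.416$\\ \hline
\end{tabular}
\end{table}

\section{Results}\label{sec:results}

From here on we measure $H$ in units of $\sqrt{\Omega_m^0}H_0$, so that $\rho=\zeta^3+\epsilon\zeta^4$ with $\epsilon=2.96\times10^{-4}$. This only rescales $q$, $\kappa$, and $Y$, and it removes $H_0$ from the problem. Table~\ref{tab:res} compares the data with several histories.

\begin{table*}
\caption{Observables for five comparison histories, for $\Lambda$CDM, and for the data.}
\label{tab:res}
\centering
\begin{tabular}{lcccccc}\hline\hline
$(q,\kappa)$ & $A$ & $S$ & $B$ & $U$ & $C$ & $T$\\ \hline
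$(8.2,0.55)$, reference & 28.3 & $-0.1066$ & 131.27 & 114.9 & 71.99 & $-364.6$\\
$(4,1.2)$ & 30.7 & $-0.1551$ & 127.00 & 103.1 & 70.54 & $-366.7$\\
$(10,1)$ & 26.8 & $-0.1081$ & 124.23 & 107.6 & 70.84 & $-364.2$\\
$(6,0.2)$ & 30.6 & $-0.1105$ & 139.50 & 122.5 & 73.07 & $-364.1$\\
$(12,0)$, tracker & 26.9 & $-0.0768$ & 134.99 & 123.2 & 73.44 & $-366.0$\\ \hline
$\Lambda$CDM, $\Omega_m^0=0.306$ & 29.6 & $-0.1317$ & 130.5 & 110.3 & 72.47 & $-372.4$\\
Data & $30.5\pm0.5$ & $-0.1500\pm0.0102$ & $126.80\pm1.27$ & $103.7\pm2.0$ & $72.74\pm0.16$ & $-380.8\pm2.2$\\ \hline
\end{tabular}
\tablefoot{Predictions use the central value of $\rd$. Its error is not included in the last row. The $\Lambda$CDM model reproduces $M(z_*)$.}
\end{table*}

\subsection{Low-redshift constraints}

The history $(q,\kappa)=(4,1.2)$ reproduces the measured $A$, $S$, and $B$ to about $0.5\sigma$ or better. By Eq.~(\ref{eq:test}), every Galileon solution that shares its $A$ and $U$ has $C\le70.54\pm0.22$, where the error comes from $\rd$. The measured value is $72.74\pm0.16$.

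The origin of the conflict is simple. SNe and BAO require $Q$ to rise steeply with $p$ below $z=1$. The sum rule forces this rise to continue on average at higher redshift. The resulting excess density brings the last-scattering surface too close by about 300~Mpc.

\subsection{Combined constraints}

The statistic $T$ accounts for all the errors together. We find
\begin{equation}\label{eq:result}
T_{\rm ref}-T_{\rm obs}=16.2\pm2.5 ,
\end{equation}
whereas the Galileon model requires a value of zero or less. The variance is $6.13$. It receives $2.49$ from the SNe, $0.63$, $0.84$, and $0.85$ from the three BAO bins, $0.16$ from $M(z_*)$, and $1.16$ from $\rd$. The bound is violated by $6.5\sigma$.

\subsubsection{Impact of the statistical approximations}

Equation~(\ref{eq:bound}) is exact, but the significance is a first-order Gaussian estimate. To check the linearisation, we computed four histories that surround the reference in the $(A,U)$ plane (Table~\ref{tab:res}). They span $7\sigma$ in $A$ and $10\sigma$ in $U$, yet $T_L$ stays within $2.1$ of $T_{\rm ref}$. Using the lowest value, with no penalty for moving away from the closest point, would still leave $5.7\sigma$.

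Equation~(\ref{eq:test}) gives no information on a solution whose $U$ exceeds that of the tracker with the same $A$. Over the tabulated range of $A$, the two rows with $\kappa\le0.2$ place this edge at $U\gtrsim122$, which is $9\sigma$ above the measurement.

The integer weights in $S$ and $B$ were chosen with the data in view. A reading that is immune to this choice follows from the Cauchy--Schwarz inequality. To the same order, Eq.~(\ref{eq:result}) implies $\chi^2\ge42$ for the 13 numbers used (five SN ratios, six BAO distances, and two CMB quantities). The corresponding probability is $7\times10^{-5}$, even with no degree of freedom subtracted for the fitted parameters.

\subsubsection{Impact of neutrinos and of the early Universe}

Massive neutrinos were the remedy for earlier tensions between the Galileon and BAO \citep{barreira}. Equation~(\ref{eq:bound}) holds for any mass. At late times, light massive neutrinos add to the matter density at fixed $r_d$, which amounts to an increase of $\rd$. Since
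\begin{equation}
T_{\rm ref}=-16.4-348.2\times(0.018494/\rd),
\end{equation}
they increase the violation, by about $0.3\sigma$ for $\sum m_\nu=0.06$~eV.

Physics before recombination enters mainly through $\rd$ as well. To remove the violation it would have to lower $\rd$ by $4.4\%$, which is 14 times its error.

\subsection{Comparison with $\Lambda$CDM}

$\Lambda$CDM lies on the forbidden side of the bound, as Sect.~\ref{sec:cross} suggests. It is itself $3.4\sigma$ from the data in $T$, in line with the preference of these data for evolving dark energy \citep{desi}. The data and the Galileon therefore depart from $\Lambda$CDM in opposite directions. In this statistic, the best Galileon is worse than $\Lambda$CDM by $\Delta\chi^2\simeq31$.

\section{Discussion}\label{sec:disc}

We now set these results against earlier studies.

N13 found that distances slightly favoured the Galileon over $\Lambda$CDM. We use the same equations and drop their four stability conditions, but we reach the opposite conclusion. Their BAO sample consisted of three isotropic distances at $z\le0.57$, which could not determine $B$ or $C$. Their parametrisation removed the initial condition from the fit, and Eq.~(\ref{eq:key}) removes the $\bar c_i$ too.

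\citet{renk} excluded the cubic tracker at $7.8\sigma$ through the ISW effect, while some quartic and quintic trackers survived that test. Trackers form only the edge $\kappa=0$ of our comparison family. Table~\ref{tab:res} shows that the histories closest to the data lie far from this edge, so tracker studies cannot settle whether the model fits distances.

The closest work is that of \citet{leloup}. They sampled the general solution, with an additional disformal coupling, and obtained $\Delta\chi^2\simeq61$ with respect to $\Lambda$CDM from CMB spectra, BAO, and SNe. That figure is larger than ours, but it relies on the perturbation equations and describes the region reached by the chains. Our bound holds over the whole uncoupled parameter space, including disconnected branches and the limits of large, nearly cancelling coefficients met in Sect.~\ref{sec:bound}.

The GW170817 constraint is far more precise where it applies. It can be met by tuning the quintic model on the background, although not robustly, or by adding beyond-Horndeski terms \citep{ezquiaga}. It also probes frequencies near the cutoff of the theory \citep{derham}. Our test is unaffected by all three points. The beyond-Horndeski Galileon has the same flat background equations as the covariant one \citep{kase}, so Eq.~(\ref{eq:bound}) holds for any mixture of the two. This includes the luminal mixture, against which graviton decay provides an independent argument \citep{creminelli}.

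Parameter-free tests of the expansion are known for $\Lambda$CDM \citep{sahni} and for fluids that obey the null energy condition \citep{lewis}. We have followed the same idea for a theory that violates this condition. To our knowledge, Eqs.~(\ref{eq:sum}) and (\ref{eq:bound}) are new. The result of Sect.~\ref{sec:cross} does not follow from shift symmetry alone, since \citet{calderon} have found shift-symmetric theories that cross the phantom divide.

Our proof does not cover spatial curvature, direct couplings to matter, a potential, or an added cosmological constant. Each of these changes Eq.~(\ref{eq:Q}) or Eq.~(\ref{eq:charge}).

\section{Conclusion}\label{sec:concl}

The background equations of the uncoupled Galileon imply a relation, $dQ=2Y\,dp-p\,dY$, in which no coefficient of the Lagrangian appears. Under the mild assumptions of Sect.~\ref{sec:hyp}, $Y$ is non-negative and non-decreasing with redshift. This yields an exact sum rule and an upper bound on the distance to last scattering, for all parameters and initial conditions.

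With standard physics before recombination, current SN, BAO, and CMB distances violate this bound by $6.5\sigma$ in a first-order Gaussian analysis. Distances, which once supported the model, now suffice to reject it without a parameter scan or any calculation of Galileon perturbations. Future measurements can be inserted directly into Eq.~(\ref{eq:test}).

\begin{thebibliography}{}
\bibitem[Appleby \& Linder(2012)]{appleby} Appleby, S., \& Linder, E.~V. 2012, JCAP, 03, 043
\bibitem[Barreira et al.(2014)]{barreira} Barreira, A., Li, B., Baugh, C.~M., \& Pascoli, S. 2014, JCAP, 08, 059
\bibitem[Brieden et al.(2023)]{brieden} Brieden, S., Gil-Mar\'in, H., \& Verde, L. 2023, JCAP, 04, 023
\bibitem[Brout et al.(2022)]{brout} Brout, D., Scolnic, D., Popovic, B., et al. 2022, ApJ, 938, 110
\bibitem[Calderon \& Linder(2026)]{calderon} Calderon, R., \& Linder, E.~V. 2026, arXiv:2610.36063
\bibitem[Creminelli et al.(2018)]{creminelli} Creminelli, P., Lewandowski, M., Tambalo, G., \& Vernizzi, F. 2018, JCAP, 12, 025
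\bibitem[De Felice \& Tsujikawa(2010)]{defelice} De Felice, A., \& Tsujikawa, S. 2010, Phys. Rev. Lett., 105, 111301
\bibitem[de Rham \& Melville(2018)]{derham} de Rham, C., \& Melville, S. 2018, Phys. Rev. Lett., 121, 221101
\bibitem[Deffayet et al.(2009)]{deffayet09} Deffayet, C., Esposito-Far\`ese, G., \& Vikman, A. 2009, Phys. Rev. D, 79, 084003
\bibitem[Deffayet et al.(2010)]{deffayet10} Deffayet, C., Pujol\`as, O., Sawicki, I., \& Vikman, A. 2010, JCAP, 10, 026
\bibitem[DESI Collaboration(2025)]{desi} DESI Collaboration 2025, arXiv:2503.14738
\bibitem[Ezquiaga \& Zumalac\'arregui(2017)]{ezquiaga} Ezquiaga, J.~M., \& Zumalac\'arregui, M. 2017, Phys. Rev. Lett., 119, 251304
\bibitem[Kase \& Tsujikawa(2014)]{kase} Kase, R., \& Tsujikawa, S. 2014, Phys. Rev. D, 90, 044073
\bibitem[Leloup et al.(2019)]{leloup} Leloup, C., Ruhlmann-Kleider, V., Neveu, J., \& de Mattia, A. 2019, arXiv:1902.07065
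\bibitem[Lemos \& Lewis(2023)]{lemos} Lemos, P., \& Lewis, A. 2023, arXiv:2302.12911
\bibitem[Lewis \& Chamberlain(2024)]{lewis} Lewis, A., \& Chamberlain, E. 2024, arXiv:2412.13894
\bibitem[Nesseris et al.(2010)]{nesseris} Nesseris, S., De Felice, A., \& Tsujikawa, S. 2010, Phys. Rev. D, 82, 124054
\bibitem[Neveu et al.(2013)]{neveu13} Neveu, J., Ruhlmann-Kleider, V., Conley, A., et al. 2013, A\&A, 555, A53
\bibitem[Neveu et al.(2017)]{neveu17} Neveu, J., Ruhlmann-Kleider, V., Astier, P., et al. 2017, A\&A, 600, A40
\bibitem[Nicolis et al.(2009)]{nicolis} Nicolis, A., Rattazzi, R., \& Trincherini, E. 2009, Phys. Rev. D, 79, 064036
\bibitem[Peirone et al.(2018)]{peirone} Peirone, S., Frusciante, N., Hu, B., Raveri, M., \& Silvestri, A. 2018, Phys. Rev. D, 97, 063518
\bibitem[Planck Collaboration(2020)]{planck} Planck Collaboration 2020, A\&A, 641, A6
\bibitem[Renk et al.(2017)]{renk} Renk, J., Zumalac\'arregui, M., Montanari, F., \& Barreira, A. 2017, JCAP, 10, 020
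\bibitem[Sahni et al.(2008)]{sahni} Sahni, V., Shafieloo, A., \& Starobinsky, A.~A. 2008, Phys. Rev. D, 78, 103502
\bibitem[Wang \& Wang(2026)]{wang} Wang, Z., \& Wang, Y. 2026, arXiv:2605.19188
\end{thebibliography}

\appendix

\section{End of the proof of the distance bound}\label{app:proof}

We show here that Eq.~(\ref{eq:rep}) implies Eq.~(\ref{eq:bound}).

We first express the redshift as a function of $(p,Q)$. By definition, $Q=p^4\zeta^{-12}-p^2\zeta^{-6}\rho(\zeta)$. This is non-negative for $0<\zeta\le\zeta_0(p)$, where $\zeta_0^6\rho(\zeta_0)=p^2$. With $\Omega=\rho/H^2=\zeta^6\rho/p^2\le1$, we have on this interval
\begin{equation}\label{eq:dQ}
\left.\frac{\partial Q}{\partial\ln\zeta}\right|_p=-H^4\left[12-(6-n)\Omega\right]<0 .
\end{equation}
Each $Q\ge0$ thus defines a unique $\zeta(p,Q)$. When $Q$ increases at fixed $p$, $\zeta$ and $\Omega$ decrease, and $\rho_\pi=p^2\zeta^{-6}-\rho$ increases.

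Let $\zeta(p)$ and $\zeta_L(p)$ be the values on the solution and on the line. Equation~(\ref{eq:dQ}) gives
\begin{equation}
\frac{\zeta_L^4-\zeta^4}{4p^2}=\int_{q+\kappa p}^{Q}K\,dQ',\qquad
K=\frac{\zeta^{16}\,p^{-6}}{12-(6-n)\Omega},
\end{equation}
where $K$ is evaluated at $(p,Q')$. We define $K_0(p)=\zeta_0^{16}/(9p^6)$. For all $Q'\ge0$ we have $0<K\le K_0$.

If $R>0$ and $p\ge p_b$, assumption 3 gives $\Omega\ge1/2$ over the whole range of integration. The denominator of $K$ is then at most 11. Moreover, $n\ge3$ implies $\Omega\le(\zeta/\zeta_0)^9$. Hence $K\ge(9/11)\,2^{-16/9}K_0>K_0/5$. For either sign of $R$, it follows that
\begin{equation}\label{eq:phi}
\frac{\zeta_L^4-\zeta^4}{4p^2}\ge K_0\,\varphi(R),\qquad \varphi(r)=\min(r,r/5).
\end{equation}
The function $\varphi$ is increasing and is the minimum of two linear functions. Equation~(\ref{eq:rep}) therefore yields
\begin{equation}\label{eq:super}
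\varphi(R(p))\ge\int_{[p_b,p]}\varphi(2p-3s)\,d\nu(s).
\end{equation}

We next show that, for every $s$,
\begin{equation}\label{eq:kernel}
\int_s^\infty K_0(p)\,\varphi(2p-3s)\,dp>0 .
\end{equation}
Since $d\ln\zeta_0/d\ln p=2/(6+n)$, the logarithmic slope of $K_0$ lies between $-14/5$ and $-22/9$. Thus $K_0p^{14/5}$ is non-decreasing. The factor $\varphi(2p-3s)$ passes from negative to positive at $p=3s/2$, so replacing $K_0p^{14/5}$ by its value there can only lower the integral. With $t=p/s$, what remains is a positive multiple of
\begin{equation}
\frac15\int_{3/2}^\infty\frac{2t-3}{t^{14/5}}\,dt-\int_1^{3/2}\frac{3-2t}{t^{14/5}}\,dt .
\end{equation}
The first integral is $I=(25/18)(2/3)^{4/5}=1.004$, and the second is $I-5/6=0.171$. Since $1.004/5>0.171$, Eq.~(\ref{eq:kernel}) holds.

We now multiply Eq.~(\ref{eq:super}) by $K_0$ and integrate over $p$. The two integrals can be exchanged if the negative part is integrable. This part is at most $\frac14\int K_0(s)s^2\,d\nu(s)$. At large $p$, Eq.~(\ref{eq:asym}) gives $Y=O(Q/p)$, and assumption 3 gives $Q\le H^4=O(p^4\zeta_0^{-12})$. Therefore
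\begin{equation}
YK_0\,p^2=O(\zeta_0^4/p)=O(p^{-1/9}).
\end{equation}
As $K_0s^2$ has a bounded logarithmic slope, an integration by parts shows that $\int K_0s^2\,dY$ converges. Equations~(\ref{eq:phi})--(\ref{eq:kernel}) then give
\begin{equation}\label{eq:ineq}
\int_{p_b}^\infty\frac{\zeta_L^4-\zeta^4}{4p^2}\,dp\ge0 .
\end{equation}

Finally, $dz/H=\zeta^3d\zeta/p$, and $\zeta^4/p=\zeta/H$ vanishes at infinity for both histories. We integrate by parts and use Eq.~(\ref{eq:ineq}):
\begin{align}
\int_{z_b}^\infty\frac{dz}{H}
&=\int_{p_b}^\infty\frac{\zeta^4-\zeta_b^4}{4p^2}\,dp
\le\int_{p_b}^\infty\frac{\zeta_L^4-\zeta_b^4}{4p^2}\,dp\nonumber\\
&\le\int_0^\infty\frac{\max(\zeta_L^4-\zeta_b^4,0)}{4p^2}\,dp
=\int_{z_b}^\infty\frac{dz}{H_L}.
\end{align}
This is Eq.~(\ref{eq:bound}).

\section{Evaluation of the reference history}\label{app:num}

In the units of Sect.~\ref{sec:results}, $\rd u=1/H_L$ and $\rd M=\int_0^zdz'/H_L$. Equation~(\ref{eq:line}) is solved in a few steps by iterating
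\begin{equation}
H_L^2=\rho/2+\left(\rho^2/4+q+\kappa\zeta^3H_L\right)^{1/2}.
\end{equation}
Table~\ref{tab:ref} gives the result for $(q,\kappa)=(8.2,0.55)$, with distances from cubic interpolation on a grid of step $0.1$. It yields $S=-0.1066$ and $\rd B=2.4277$.

\begin{table}
\caption{Reference history.}
\label{tab:ref}
\centering
\begin{tabular}{ccc|ccc}\hline\hline
$z$ & $\rd u$ & $\rd M$ & $z$ & $\rd u$ & $\rd M$\\ \hline
0    & 0.52845 & 0        & 0.51  & 0.41952 & 0.24316\\
0.05 & 0.51965 & 0.026205 & 0.6   & 0.39848 & 0.27997\\
0.1  & 0.51029 & 0.05196  & 0.7   & 0.37563 & 0.31867\\
0.2  & 0.49007 & 0.10199  & 0.706 & 0.37428 & 0.32092\\
0.3  & 0.46822 & 0.14992  & 0.8   & 0.35366 & 0.35513\\
0.4  & 0.44530 & 0.19560  & 0.9   & 0.33284 & 0.38944\\
0.5  & 0.42186 & 0.23896  & 0.934 & 0.32604 & 0.40064\\ \hline
\end{tabular}
\end{table}

For $C$ we subtract the Galileon contribution $\Delta$ from the result for matter and radiation alone:
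\begin{equation}
\rd C=2\left(\zeta_b^{-1}+\epsilon\right)^{1/2}-2\left(\zeta_*^{-1}+\epsilon\right)^{1/2}-\Delta=1.3689-\Delta .
\end{equation}
Without radiation, $\Delta=2\int_0^{\tau_b}(1-g)\,d\tau$. Here $\tau=\zeta^{-1/2}$, $\tau_b=0.71907$, and $g=\zeta^{3/2}/H_L$ solves
\begin{equation}
g^2+\kappa\tau^3g^3+q\tau^{12}g^4=1 .
\end{equation}
At $\tau/\tau_b=1/8,2/8,\dots,1$, the values of $10^3(1-g)$ are 0.20, 1.59, 5.32, 12.41, 23.76, 40.99, 69.44, and 122.91. Simpson's rule gives $0.0376$, and radiation lowers this by about $\kappa\epsilon\tau_b^2\simeq10^{-4}$. Thus $\rd C=1.3314$. Doubling the step indicates a quadrature error of about $3\times10^{-5}$, or $0.01$ in $T$. The other comparison histories in Table~\ref{tab:res} were evaluated in the same way.

Differentiating Eq.~(\ref{eq:line}) at fixed $z$ gives
\begin{equation}
\delta\ln H_L=\frac{\delta q+p\,\delta\kappa}{2H_L^4+2q+\kappa p}.
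\end{equation}
The same quadratures then give, at the reference,
\begin{align}
\rd\,\delta A&=-0.0119\,\delta q-0.0245\,\delta\kappa,\\
\delta S&=+0.00538\,\delta q-0.02546\,\delta\kappa,\\
\rd\,\delta B&=-0.01930\,\delta q-0.2529\,\delta\kappa,\\
\rd\,\delta C&=-0.00059\,\delta q-0.0489\,\delta\kappa .
\end{align}
The Jacobian of $(A,U)$ with respect to $(q,\kappa)$ is about 11, so $A$ and $U$ label the comparison histories near the reference. Both derivatives of $T_L$ vanish to the accuracy of these coefficients, as required in Sect.~\ref{sec:stat}.

\end{document}
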